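\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sat}{sat}
\newcommand{\caqe}{\ensuremath{\mathsf{CAQE}^{\mathsf{CORE}}}\xspace}
\newcommand{\qcdcl}{\ensuremath{\mathsf{QCDCL}}\xspace}
\newcommand{\cdcl}{\ensuremath{\mathsf{CDCL}}\xspace}
\newcommand{\qresnp}{\ensuremath{\mathsf{Q}^{\mathsf{NP}}\text{-}\mathsf{Res}}\xspace}

\title{A Short Proof that QCDCL Simulates\\ the Core Procedure of CAQE}
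\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ohm and Beyersdorff recently formalised the core procedure of the QBF solver CAQE as a proof system \caqe. They showed that QCDCL simulates it on false $\Sigma_3^b$ formulas, after a preprocessing step and when purely propositional CDCL steps are free. Their proof passes through strategy extraction and a construction of decision lists. We give a short, self-contained proof with the same bounds that needs neither. The assignments that CAQE tests on the first block dominate all others, and a clause learned by resolving on the last block cannot exclude an assignment without excluding everything it dominates. Hence QCDCL pays for at most one trail per tested assignment. We also prove two companion results directly and in a stronger form: Q-resolution with an NP oracle simulates \caqe in linear size for any number of alternations, and the exponential separation of QCDCL from \caqe holds without cube learning.
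\end{abstract}

\section{Introduction}

Solvers for quantified Boolean formulas (QBF) follow several quite different designs. Quantified conflict-driven clause learning (QCDCL)~\cite{ZM02} builds partial assignments and learns from conflicts. Clausal abstraction, implemented in CAQE~\cite{RT15}, and the related clause selection~\cite{JM15} treat one quantifier block at a time and let a SAT solver choose which clauses are passed on to the next block. Proof complexity compares such designs by viewing their runs as proofs.

B\"ohm and Beyersdorff~\cite{BB26-SAT,BB26} introduced the proof system \caqe for runs of CAQE without failed assumptions. Their main result is that \qcdcl simulates \caqe on false formulas with prefix $\exists X\forall U\exists T$. Propositional reasoning is free on both sides, and the formula is first padded, if necessary, so that it has the \emph{XT-property}.

To our knowledge, theirs is the only proof so far. It extracts a winning strategy from the \caqe refutation and uses it to bound a measure called CAQE width~\cite[Sections~5 and~6]{BB26}. It then modifies an optimal strategy, by means of lexicographically minimal optimal moves, so that a short decision list computes it~\cite[Section~7]{BB26}. Finally, it builds a \qcdcl run that follows this list~\cite[Section~8]{BB26}.

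\paragraph*{Our results.}
We show that the simulation can be proved directly.
\begin{enumerate}[label=(\alph*)]
\item We reprove the main result of~\cite{BB26} with the same bounds (Corollary~\ref{cor:main}). Say that an assignment $\alpha$ to $X$ \emph{dominates} $\gamma$ if it satisfies every input clause that $\gamma$ satisfies. Every assignment is dominated by one that CAQE tests. \qcdcl can exclude a tested assignment at the price of one trail, and the clause that does so also excludes all assignments dominated by it. Afterwards no assignment to $X$ is left, and the rest of the refutation is free.
\item We translate \caqe refutations into Q-resolution with an NP oracle, using at most one inference per recursive call (Theorem~\ref{thm:qres}). The simulation in~\cite{BB26} is for bounded alternation and has the number of alternations in the exponent.
\item We separate both systems from \caqe (Theorem~\ref{thm:sep}). The separation of \qcdcl in~\cite{BB26} relies on refutations with cube learning from~\cite{BPB24}. Ours uses two trails and no cubes.
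\end{enumerate}

\paragraph*{Relation to earlier work.}
Several ingredients of (a) come from~\cite{BB26}: the covering property behind Lemma~\ref{lem:cover}, the plan of one paid trail per assignment with free CDCL runs on $T$ and on $X$, the invariant that the $X$-part of a learned clause is a union of input $X$-parts, and the padding. Our contribution is to read this invariant as monotonicity under domination. The assignments listed by CAQE can then be used as they stand and in any order, which removes the strategies, the optimal chains and the decision list together with its correctness proof. In addition, a test on the current clauses replaces the case analysis of tentative trails, and one lemma handles both CDCL runs.

The XT-property and its preservation under learning are due to Beyersdorff and B\"ohm~\cite{BB23,BB23-gauge}. Lemma~\ref{lem:cdcl} adapts the usual termination argument for CDCL with decision learning (cf.~\cite{AFT11}). Maximal satisfiable sets of clauses already appear in the analysis of clause selection in~\cite{JM15}. Result (b) uses the clauses from Tentrup's translation of his calculus $\forall\mathsf{Red{+}Res}$ into Q-resolution~\cite{T17}; a translation of \caqe into the oracle version of that calculus is given in~\cite[Section~4]{BB26}. We take only definitions from these works and prove everything that we use.

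\paragraph*{Organisation.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:caqe} recalls \caqe and introduces dominating sets, and Section~\ref{sec:qcdcl} proves the main result. Sections~\ref{sec:qres} and~\ref{sec:sep} contain the two companion results, on which the main result does not depend. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We view clauses and assignments as sets of literals, and write $\langle V\rangle$ for the set of total assignments to the variables $V$. The \emph{$V$-part} $C|_V$ of a clause $C$ consists of its literals over $V$, which we also call $V$-literals. For an assignment $\sigma$, the restriction $\Phi|_\sigma$ arises from $\Phi$ by deleting satisfied clauses, false literals and assigned variables. The restriction $C|_\sigma$ of a clause not satisfied by $\sigma$ is defined in the same way.

A \emph{QCNF} has the form $\Phi=Q_1V_1\ldots Q_dV_d\cdot C_1\wedge\ldots\wedge C_k$ with alternating quantifiers and $Q_d=\exists$. As usual, no $C_r$ is tautological and every variable of the prefix occurs in the matrix. The set of these variables is $\var(\Phi)$. A \emph{$\Sigma_3^b$ QCNF} has the prefix $\exists X\forall U\exists T$. It is false if and only if for every $\alpha\in\langle X\rangle$ there is a $\mu\in\langle U\rangle$ such that $\Phi|_{\alpha\cup\mu}$ is unsatisfiable.

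\emph{Reduction} deletes universal literals from a clause, provided that no existential literal of the clause is quantified to their right. We write $\red(C)$ for the result of deleting all such literals, and apply $\red$ to formulas clause by clause.

\section{CAQE refutations and dominating sets}\label{sec:caqe}

A recursive call of CAQE works on some of the clauses, with the outer blocks removed. For $J\subseteq\{1,\ldots,k\}$, let $\Phi[i,J]$ be the QCNF with prefix $Q_iV_i\ldots Q_dV_d$ and clauses $C_r|_{V_i\cup\ldots\cup V_d}$ for $r\in J$. The record of a call is a \emph{slice}. It is a \emph{refutation slice} or a \emph{verification slice}, depending on the answer. We recall the part of the definition that concerns refutation slices.

\begin{definition}[\caqe refutations, {\cite[Section~4]{BB26}}]\label{def:caqe}
A refutation slice for $\Phi[i,J]$ has one of three forms.
\begin{enumerate}[label=(S\arabic*)]
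\item If $i=d$, it contains a resolution refutation of the matrix of $\Phi[d,J]$. Its size is $1$.
\item If $i<d$ and $Q_i=\exists$, it lists assignments $\alpha_1,\ldots,\alpha_g\in\langle V_i\rangle$ and assignments $\beta_1,\ldots,\beta_g$ to new variables $b_r$, $r\in J$. Put
\[
F:=\bigwedge_{r\in J}\bigl(C_r|_{V_i}\vee b_r\bigr),\qquad
J_h:=\{r\in J:\beta_h(b_r)=1\},\qquad
G_h:=\bigvee_{r\in J_h}\bar b_r .
\]
For each $h$, the assignment $\alpha_h\cup\beta_h$ satisfies $F\wedge G_1\wedge\ldots\wedge G_{h-1}$, and the slice refers to a refutation slice for $\Phi[i+1,J_h]$. It also contains a resolution refutation of $F\wedge G_1\wedge\ldots\wedge G_g$. Its size is $g\geq1$.
\item If $Q_i=\forall$, it lists $g\geq1$ assignments to $V_i$ and has size $g$. For the last one, $\alpha$, it refers to a refutation slice for $\Phi[i+1,J']$, where $J':=\{r\in J:\alpha\text{ falsifies }C_r|_{V_i}\}$. The earlier assignments lead to verification slices and play no role here.
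\end{enumerate}
A \emph{\caqe refutation} $\kappa$ of $\Phi$ is a sequence of slices, each referring only to earlier ones, that ends with a refutation slice for $\Phi$. Its size $|\kappa|$ is the sum of the sizes of its slices.
\end{definition}

\begin{lemma}\label{lem:cover}
In a slice of the form (S2), for every $\gamma\in\langle V_i\rangle$ there is an $h$ such that $\gamma$ falsifies $C_r|_{V_i}$ for all $r\in J_h$.
\end{lemma}
\begin{proof}
Extend $\gamma$ by setting $b_r$ to $1$ exactly if $\gamma$ falsifies $C_r|_{V_i}$. The extension satisfies $F$, so it falsifies some $G_h$.
\end{proof}

\begin{definition}[dominating sets]
Let $\Phi$ be a $\Sigma_3^b$ QCNF. For $\alpha\in\langle X\rangle$ put $\sat(\alpha):=\{r:\alpha\text{ satisfies }C_r|_X\}$. We say that $\alpha$ \emph{dominates} $\gamma$ if $\sat(\gamma)\subseteq\sat(\alpha)$. A set $A\subseteq\langle X\rangle$ is \emph{dominating} if every $\gamma\in\langle X\rangle$ is dominated by a member of $A$.
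\end{definition}

For false $\Sigma_3^b$ QCNFs, the \emph{CAQE width} $\cw^-(\Phi)$ of~\cite{BB26} is by definition the number of $\subseteq$-maximal sets among the sets $\sat(\alpha)$. A set is dominating exactly if it contains a representative of each of them. So $\cw^-(\Phi)$ is the least size of a dominating set.

\begin{proposition}\label{prop:dom}
Let $\kappa$ be a \caqe refutation of a false $\Sigma_3^b$ QCNF $\Phi$. The assignments $\alpha_1,\ldots,\alpha_g$ of its last slice form a dominating set. In particular, $\cw^-(\Phi)\leq|\kappa|$.
\end{proposition}
\begin{proof}
Given $\gamma$, take $h$ from Lemma~\ref{lem:cover}. If $r\in\sat(\gamma)$, then $r\notin J_h$, that is, $\beta_h(b_r)=0$. Since $\alpha_h\cup\beta_h$ satisfies $F$, we get $r\in\sat(\alpha_h)$.
\end{proof}

This is all that the main result needs to know about CAQE.

\section{CAQE vs QCDCL}\label{sec:qcdcl}

We first recall the model of~\cite[Section~8]{BB26}. That system may also learn cubes. Our refutations never do, so we describe clause learning only.

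\begin{definition}[\qcdcl]
The \emph{current formula} $\Psi$ consists of $\Phi$ and the clauses learned so far. A clause $C$ not satisfied by an assignment $\sigma$ is \emph{unit} under $\sigma$ if $\red(C|_\sigma)$ is a single, necessarily existential, literal. It is \emph{conflicting} if $\red(C|_\sigma)$ is empty. A \emph{trail} is a sequence of literals that grows by the first applicable one of the following rules.
\begin{enumerate}
\item If a clause of $\Psi$ is conflicting, the trail ends in a \emph{conflict}, written $\bot$.
\item If a clause of $\Psi$ is unit, \emph{propagate} the literal of one such clause, its \emph{antecedent}.
\item \emph{Decide} a variable of the leftmost block that is not fully assigned.
\end{enumerate}
After a conflict, we choose an initial segment $P$ of the trail and \emph{analyse back to $P$}. That is, we start with a conflicting clause, resolve from right to left with the antecedents of the literals propagated after $P$, skipping those whose pivot is absent, and apply $\red$. The result is learned. The next trail starts from any initial segment of the old one, which is called \emph{backtracking}, or a \emph{restart} if the segment is empty.

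A \emph{step} is a trail together with its analysis. A \emph{\qcdcl refutation} $\iota$ is a sequence of steps whose last learned clause is empty. Its size $|\iota|$ is the total number of literals in its trails, not counting $\bot$.
\end{definition}

\begin{definition}[\cdcl steps]
A step is a \emph{\cdcl step} if there are an existential block $Y$ and an initial segment $P$ of its trail such that
\begin{enumerate}[label=(C\arabic*)]
\item $P$ assigns all variables left of $Y$,
\item the clauses of $\red(\Psi|_P)$ that contain only $Y$-literals form an unsatisfiable CNF,
\item only variables of $Y$ are assigned after $P$, and
\item the analysis uses no antecedent of a literal in $P$, and the next trail, if there is one, starts with $P$.
\end{enumerate}
We write $|\iota|_{\cdcl}$ for the contribution of the \cdcl steps to $|\iota|$.
\end{definition}

\begin{definition}[XT-property, \cite{BB23,BB23-gauge}]
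A $\Sigma_3^b$ QCNF has the \emph{XT-property} if
\begin{enumerate}[label=(XT\arabic*),leftmargin=*]
\item each of its clauses with a $T$-literal but no $U$-literal consists of two or more $T$-literals and nothing else, and
\item no two of its clauses that consist of $T$-literals only are resolvable.
\end{enumerate}
\end{definition}

Two facts about conflict analysis follow from the definitions.
\begin{enumerate}[label=(A\arabic*)]
\item After analysing back to $P$, every existential literal of the learned clause is the negation of a literal in $P$ or of a decision after $P$. Indeed, the existential literals of the conflicting clause are false, and resolving on $p$ only brings in existential literals that were false before $p$ was propagated.
\item If all pivots lie in $T$, then no $U$-literal met in the analysis is true under the trail. Indeed, the conflicting clause has no true literal, and the $U$-literals in the antecedent of a $T$-literal cannot be reduced and hence are false.
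\end{enumerate}
The resolution steps in \qcdcl are long-distance steps: the premises may clash on a universal variable only if it is quantified right of the pivot. In each of our analyses below, either all pivots lie in $X$, and the condition is void, or all lie in $T$, and the argument for (A2) rules out a clash.

From now on, let $\Phi$ be a false $\Sigma_3^b$ QCNF with the XT-property. We call a clause \emph{$T$-free} if it has no $T$-literal; for such a clause $L$ we have $\red(L)=L|_X$. We call a clause \emph{$T$-derived} if it can be obtained from clauses of $\Phi$ by reduction and by resolution with pivots in $T$. This includes the clauses of $\Phi$.

\begin{lemma}\label{lem:derived}
Let $L$ be $T$-derived.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\in\langle X\rangle$ falsifies $L|_X$, then so does every assignment dominated by $\alpha$.
\item If $L$ has a $T$-literal, then no partial or total assignment to $X$ makes $L$ unit or conflicting.
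\end{enumerate}
\end{lemma}
\begin{proof}
(a) Neither rule deletes an $X$-literal, so $L|_X$ is a disjunction of some of the clauses $C_r|_X$. Their indices lie outside $\sat(\alpha)$, hence outside $\sat(\gamma)$ whenever $\alpha$ dominates $\gamma$.

(b) We show by induction on the derivation that a $T$-derived clause with a $T$-literal and no $U$-literal belongs to $\Phi$. Reduction does not change clauses with a $T$-literal. If a resolvent had no $U$-literal, its premises would have none either. They contain the pivot, so by induction and (XT1) they would be clauses of $\Phi$ over $T$, contrary to (XT2).

By (XT1), it follows that $L$ contains a $T$-literal together with a $U$-literal or a second $T$-literal. Both survive an assignment to $X$ and the subsequent reduction.
\end{proof}

The next lemma says that free steps suffice to refute a single block.

\begin{lemma}\label{lem:cdcl}
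Let $P$ be the trail built so far, not ending in $\bot$. Suppose that either
\begin{itemize}
\item $Y=T$ and $P$ assigns all of $X\cup U$, or
\item $Y=X$, $P$ is empty, and every clause of $\Psi$ is $T$-free or $T$-derived.
\end{itemize}
If (C2) holds, then after finitely many \cdcl steps, with all pivots in $Y$, the trail $P$ extends to a conflict by propagating $Y$-literals only.
\end{lemma}
\begin{proof}
Extend $P$, making arbitrary decisions in $Y$ when required. Only variables of $Y$ get assigned: for $Y=T$ no others are left, and for $Y=X$ only $T$-free clauses become unit or conflicting, by Lemma~\ref{lem:derived}(b). By (C2), we reach a conflict at the latest when $Y$ is fully assigned. If no decision was made after $P$, we are done. Otherwise we analyse back to $P$, learn the resulting clause $L$, backtrack to $P$ and repeat. This is a \cdcl step. It preserves the hypotheses, because for $Y=X$ the clause $L$ is $T$-free.

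It remains to show that $L$ is new, as there are only finitely many clauses. For $Y=T$, its universal literals are false under $P$ by (A2). For $Y=X$, it has none after reduction. Let $\ell$ be the last decision. By (A1), all literals of $L$ except possibly $\bar\ell$ were false just before $\ell$ was decided. So $L$ was unit or conflicting at that moment. Had it belonged to $\Psi$, the decision would not have been allowed.
\end{proof}

We can now prove the upper bound.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a false $\Sigma_3^b$ QCNF with the XT-property, and let $A$ be a dominating set. Then $\Phi$ has a \qcdcl refutation in which all but at most $|A|$ steps are \cdcl steps.
\end{theorem}
\begin{proof}
Call $\alpha\in\langle X\rangle$ \emph{blocked} if it falsifies the $X$-part of a $T$-free clause of the current formula. As long as some $\alpha\in A$ is not blocked, we play the following round. It learns only $T$-derived clauses, blocks $\alpha$, and contains at most one step that is not a \cdcl step.

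Start from the empty trail and take the decisions on $X$ from $\alpha$. By Lemma~\ref{lem:derived}(b), only $T$-free clauses can become unit or conflicting, and $\alpha$ satisfies the $X$-parts of all of these. So no conflict occurs, every propagated literal lies in $\alpha$, and the trail becomes $\alpha$.

Since $\Phi$ is false, there is a $\mu\in\langle U\rangle$ such that $\Phi|_{\alpha\cup\mu}$ is unsatisfiable. Continue the trail with decisions from $\mu$ until a conflict occurs or all of $U$ is decided. In the latter case (C2) holds for $Y=T$, and we apply Lemma~\ref{lem:cdcl}. Either way we arrive at a conflict on a trail that begins with $\alpha$ and has no decision in $T$. Analyse back to $\alpha$ and restart. All pivots lie in $T$, so the learned clause is $T$-derived. By (A1), its existential literals are negations of literals in $\alpha$. Hence it is $T$-free and blocks $\alpha$, which ends the round.

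After at most $|A|$ rounds, every member of $A$ is blocked. Since $A$ is dominating, Lemma~\ref{lem:derived}(a) shows that every assignment to $X$ is blocked. This is (C2) for $Y=X$ and the empty trail. Lemma~\ref{lem:cdcl} now leads to a conflict on a trail that consists of propagated $X$-literals. Analysing back to the empty trail is one more \cdcl step. By (A1) it leaves no existential literal, so we learn the empty clause.
\end{proof}

For an arbitrary $\Sigma_3^b$ QCNF $\Phi$, the preprocessing of~\cite{BB26} adds a new variable $w$ to $U$ and replaces each clause $C_r$ by $w\vee C_r$. We denote the result by $\Phi'$.

\begin{corollary}[the main result of~\cite{BB26}]\label{cor:main}
Let $\kappa$ be a \caqe refutation of a false $\Sigma_3^b$ QCNF $\Phi$. If $\Phi$ has the XT-property, then it has a \qcdcl refutation $\iota$ with
\[
|\iota|-|\iota|_{\cdcl}\;\leq\;\cw^-(\Phi)\cdot|\var(\Phi)|\;\leq\;|\kappa|\cdot|\var(\Phi)|.
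\]
Without this assumption, $\Phi'$ has a \qcdcl refutation that satisfies the same bounds with $|\var(\Phi)|+1$ in place of $|\var(\Phi)|$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to a smallest dominating set, and note that a trail has at most $|\var(\Phi)|$ literals. The second inequality is Proposition~\ref{prop:dom}. The formula $\Phi'$ is false, as $w=0$ restores $\Phi$. It has the XT-property, as every clause contains $w$. Its clauses have the same $X$-parts as those of $\Phi$, so it has the same dominating sets.
\end{proof}

\begin{example}
Consider the prefix $\exists x,y\,\forall u\,\exists t$ and the clauses
\[
x\vee u\vee t,\qquad \bar x\vee\bar u\vee t,\qquad y\vee u\vee t,\qquad u\vee\bar t,\qquad \bar u\vee\bar t .
\]
The assignments $\{\bar x,y\}$ and $\{x,y\}$ form a dominating set. With decisions in bold, the two rounds use the trails $(\mathbf{\bar x},\mathbf{y},\mathbf{\bar u},\bar t,\bot)$ and $(x,\mathbf{y},\mathbf{u},\bar t,\bot)$, and they learn $(x)$ and $(\bar x)$. The two assignments containing $\bar y$ are then blocked without having been visited. The \cdcl step with trail $(x,\bot)$ completes the refutation.
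\end{example}

\section{CAQE vs \texorpdfstring{\qresnp}{Q-resolution with an NP oracle}}\label{sec:qres}

Write $C^\exists$ and $C^\forall$ for the existential and the universal part of a clause $C$. The system \qresnp~\cite{BBMP23} derives the empty clause from the clauses of $\Phi$ by reduction and by the \emph{oracle rule}. This rule infers a non-tautological clause $K$ from earlier lines $L_1,\ldots,L_s$ if $L_1^\exists\wedge\ldots\wedge L_s^\exists\vDash K^\exists$ and $L_j^\forall\subseteq K^\forall$ for all $j$. The size of a refutation is its number of lines. Here, too, Lemma~\ref{lem:cover} makes decision lists unnecessary.

\begin{theorem}\label{thm:qres}
If a QCNF $\Phi$ with $k$ clauses has a \caqe refutation $\kappa$, then it has a \qresnp refutation of size at most $k+|\kappa|$.
\end{theorem}
\begin{proof}
With a refutation slice for $\Phi[i,J]$ we associate the clause
\[
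K:=\bigvee_{r\in J}C_r|_{V_1\cup\ldots\cup V_{i-1}} .
\]
We list the $k$ axioms and go through the refutation slices of $\kappa$ in order. Whenever $K$ is not tautological, we derive a subclause of $K$ with at most one inference. This suffices, since $K$ is empty for the last slice.

In case (S3), the clause associated with the slice for $\Phi[i+1,J']$ consists of literals of $K$ and of $V_i$-literals that are false under $\alpha$. It is not tautological, so a subclause of it has been derived. Reducing the $V_i$-literals of that line leaves a subclause of $K$.

In case (S1), consider the clauses $B_r:=C_r|_{V_i}$ for $r\in J$. In case (S2), consider $B_h:=\bigvee_{r\in J_h}C_r|_{V_i}$ for $h=1,\ldots,g$. They form an unsatisfiable CNF over $V_i$, by definition in the first case and by Lemma~\ref{lem:cover} in the second. Discard the tautological ones. For each remaining clause $B$, the clause $K\vee B$ is not tautological, so some earlier line is contained in it: the axiom $C_r$, or the line derived for the slice for $\Phi[i+1,J_h]$. The universal literals of these lines lie in $K$. A total assignment that falsifies $K^\exists$ also falsifies one of the clauses $B$, and hence the existential part of one of these lines. So the oracle rule yields $K$.
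\end{proof}

\section{Separating both systems from CAQE}\label{sec:sep}

Neither simulation can be reversed. We use a variant of the formulas $\mathtt{Copy}_n$ from~\cite{BB26}. Let $\Phi_n$ have the prefix $\exists x_1,\ldots,x_n\,\forall u\,\exists t$ and the clauses
\[
u\vee\bar t,\qquad x_i\vee u\vee t,\qquad \bar x_i\vee u\vee t\qquad(i=1,\ldots,n).
\]
It is false, since $u=0$ makes the matrix unsatisfiable, and it has the XT-property, since every clause contains $u$.

\begin{theorem}\label{thm:sep}
Every \caqe refutation of $\Phi_n$ has size at least $2^n$. On the other hand, $\Phi_n$ has a \qresnp refutation of constant size, and a \qcdcl refutation of size $2n+4$ without cube learning.
\end{theorem}
\begin{proof}
Each of the $2n$ literals over $X$ is the $X$-part of a clause, so no assignment dominates another one. Proposition~\ref{prop:dom} gives the lower bound.

In \qresnp, derive $(u)$ from $u\vee\bar t$, $x_1\vee u\vee t$ and $\bar x_1\vee u\vee t$, and reduce. In \qcdcl, use the trails
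\[
(\mathbf{\bar x_1},\mathbf{\bar x_2},\ldots,\mathbf{\bar x_n},\mathbf{\bar u},\bar t,\bot)
\qquad\text{and}\qquad
(x_1,\mathbf{\bar x_2},\ldots,\mathbf{\bar x_n},\mathbf{\bar u},\bar t,\bot),
\]
with a restart between them. In the first, $x_1\vee u\vee t$ is conflicting, and resolving on $t$ and reducing gives $(x_1)$. In the second, $\bar x_1\vee u\vee t$ is conflicting, and resolving on $t$ and $x_1$ and reducing gives the empty clause.
\end{proof}

\section{Conclusion}\label{sec:concl}

The simulation of \caqe by \qcdcl rests on two facts: CAQE must test a dominating set of assignments, and clauses derived by resolving on the last block respect domination. Only the last slice of the given refutation is used.

Like~\cite{BB26}, we have treated \qcdcl on three quantifier blocks only, and CAQE without failed assumptions. Failed assumptions shorten the clauses $G_h$, so the tested assignments need no longer form a dominating set. A comparison of \qcdcl with that version of CAQE would therefore need a replacement for Proposition~\ref{prop:dom}.

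\end{document}
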